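\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\Lambda^{\rm lim}}
\newcommand{\limm}{\lim_{\epsilon\to0}\lim_{\delta\to0^+}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Local kinematic formulas for germs of closed definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove kinematic formulas for any number of germs of closed definable sets in $\R^n$ and for all Lipschitz-Killing measures, localized on arbitrary definable subgerms. They extend Dutertre's two principal kinematic formulas. We deduce them from a linearization theorem which holds uniformly at all scales and needs no average over translations. For the Euler characteristic, its error term is sharp. We also show that a compact linear group admits a finite principal kinematic formula for germs if and only if its identity component is $SO(n)$, ${\rm G}_2$ or ${\rm Spin}(7)$.
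\end{abstract}

\maketitle

\section{Introduction}

A kinematic formula computes the average curvature of the intersection of a fixed set with a moving one. Formulas of this kind are known:
\begin{itemize}
\item[-] for sets with positive reach, by Federer \cite{Fed};
\item[-] for convex cones rotating about a common vertex (see \cite{AL,SchCones});
\item[-] for subanalytic sets, by Fu \cite{Fu94}, and for sets definable in an o-minimal structure, by Br\"ocker and Kuppe \cite{BK}.
\end{itemize}
In its complete form, the formula involves all the Lipschitz-Killing measures $\Lambda_k$ and is localized on subsets $U\subset X$ and $V\subset Y$:
\begin{equation}\label{classical}
\int_{SO(n)\ltimes\R^n}\Lambda_k(X\cap gY,U\cap gV)\,dg=\sum_{i+j=n+k}e(i,j,n)\Lambda_i(X,U)\Lambda_j(Y,V).
\end{equation}

The integral geometry of germs goes back to Comte's Cauchy-Crofton formula \cite{Comte} and to the polar invariants $\sigma_k$ of Comte and Merle \cite{CM}. To describe it we need some notation:
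\begin{itemize}
\item $s_k$ and $b_k$ are the volumes of the $k$-dimensional unit sphere and unit ball;
\item $\B_r$ and $\Sp_r$ are the closed ball and the sphere of radius $r$ about $0\in\R^n$;
\item $G_n^j$ is the Grassmannian of $j$-dimensional linear subspaces of $\R^n$;
\item $d\gamma$, $dH$ and $dv$ are the invariant \emph{probability} measures on a compact group, on $G_n^j$ and on $\Sp^{n-1}$.
\end{itemize}
For a closed definable germ $(X,0)$ and a definable subset $U\subset X$, put
$$\LL_k(X,U)=\lim_{\epsilon\to0}\frac{\Lambda_k(X,U\cap\B_\epsilon)}{b_k\epsilon^k},\qquad \LL_k(X)=\LL_k(X,X).$$
Dutertre showed in \cite{D2} that $\sigma_k(X)=\sum_{j\ge k}\LL_j(X)$. In \cite{D3} he obtained two principal kinematic formulas. With $W=X\cap(\gamma Y+\delta v)$, they read
\begin{align}
\int_{SO(n)\times\Sp^{n-1}}\limm\chi(W\cap\B_\epsilon)\,d\gamma dv&=\sum_{i=0}^n\LL_i(X)\,\sigma_{n-i}(Y),\label{Du1}\\
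\int_{SO(n)\times\Sp^{n-1}}\limm\Lambda_0(W,W\cap\B_\epsilon)\,d\gamma dv&=\sum_{i=0}^n\LL_i(X)\,\LL_{n-i}(Y).\label{Du2}
\end{align}
For $k\ge1$, Proposition 9.1 of \cite{D3} treats untranslated germs. None of these formulas is localized, and we know of no later extension.

Our first result is the complete counterpart of \eqref{classical}. Let $\Gamma=SO(n)$ if $n\ge3$ and $\Gamma=O(2)$ if $n=2$. For $0\le k\le n$ and all definable sets $U\subset X$, $V\subset Y$, we prove that
\begin{multline}\label{main}
\int_{\Gamma\times\Sp^{n-1}}\limm\frac{\Lambda_k\big(W,U\cap(\gamma V+\delta v)\cap\B_\epsilon\big)}{b_k\epsilon^k}\,d\gamma dv\\
=\sum_{i+j=n+k}\LL_i(X,U)\,\LL_j(Y,V).
\end{multline}
Theorem \ref{ThmMain} gives \eqref{main} and \eqref{Du1} for any number of germs. Formula \eqref{main} fails for general Borel sets, and it fails for $SO(2)$ (Remark \ref{RemCounter}).

Behind these formulas is a stronger statement: a randomly rotated germ behaves on average like a signed mixture of random linear subspaces. If $Z$ runs through any definable family of closed sets and $U$ through all Borel subsets of $\B_\epsilon\setminus\{0\}$, then uniformly (Theorem \ref{ThmLin})
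\begin{equation}\label{lin}
\int_\Gamma\Lambda_k(Z\cap\gamma Y,U\cap\gamma V)\,d\gamma=\sum_{j=1}^n\LL_j(Y,V)\int_{G_n^j}\Lambda_k(Z\cap H,U)\,dH+o(\epsilon^k).
\end{equation}
Here $Z$ may degenerate at several scales at once. For the Euler characteristic, Theorem \ref{ThmEuler} gives an explicit error term which is sharp in general. Its special case where $Y$ is a cone is \cite[Proposition 6.1]{D3}. As consequences, the average over $v$ in \eqref{Du1} can be removed (Corollary \ref{CorArc}), and the formula extends from $\delta\ll\epsilon$ to every ratio $\delta/\epsilon$ (Corollary \ref{CorRange}).

Finally, we determine which compact groups $G\subset O(n)$ can replace $SO(n)$. For compact sets, finite kinematic formulas exist whenever $G$ is transitive on the sphere \cite{Fu90,BF}. For germs this is false, for instance for the unitary groups in complex dimension at least two. By Theorem \ref{ThmGroups}, a finite formula of type \eqref{Du1} exists exactly when the identity component of $G$ is $SO(n)$, ${\rm G}_2$ or ${\rm Spin}(7)$, and \eqref{Du1} itself holds exactly when $G\supset SO(n)$.

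The proofs in \cite{D3} pass through the spherical kinematic formula and tangent cones. We use instead an exact formula for rotations. Its kernel is the one found by Rataj and Z\"ahle \cite{RZ} in translative integral geometry (see also \cite{HRW}), and rotational formulas for linear sections are due to Jensen and Rataj \cite{JR}. The main work is to estimate this singular kernel so that the errors can be summed over all scales.

Throughout, $n\ge2$, and we use these conventions:
\begin{itemize}
\item definable refers to a fixed o-minimal structure on the real field, and a germ is represented by a closed definable set containing $0$;
\item $\hat x=x/|x|$, and $\Lambda_k(X,U)$ means $\Lambda_k(X,U\cap X)$;
\item a \emph{modulus} is a nonnegative nondecreasing definable function on some $]0,\epsilon_0]$ with limit $0$ at $0$; in a polynomially bounded structure it is $O(\epsilon^a)$ for some $a>0$;
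\item constants $C$, and those implied by $O(\cdot)$, depend only on the germs, groups and definable families involved, not on the members of these families.
\end{itemize}

Section 2 recalls the Lipschitz-Killing measures and Section 3 contains the estimates that use definability. The exact formula is proved in Section 4, the linearization theorems in Section 5 and the kinematic formulas in Section 6. Section 7 deals with other groups.

\section{Lipschitz-Killing curvatures}

We freely use monotonicity, uniform finiteness, definable choice, Sard's theorem and Hardt's theorem \cite{DM}. Closed definable sets carry finite definable $C^3$ Whitney stratifications \cite{Loi}. In a definable family, these are chosen to depend definably on the parameter.

Let $S$ be a stratum of $X$ of dimension $p<n$, with normal spaces $N_xS$ and unit normal bundle $\nu S$. For $\xi\in N_xS\setminus\{0\}$, let $II_{x,\xi}$ be the Hessian at $x$ of $\langle\xi,\cdot\rangle_{|S}$, and let
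$$\alpha_X(x,\xi)=1-\chi\big((X-x)\cap N_xS\cap\B_\epsilon\cap\{\langle\xi,\cdot\rangle=-\delta\}\big),\qquad0<\delta\ll\epsilon\ll1,$$
be the normal Morse index. It is definable and bounded in definable families. Write $\tr_l$ for the $l$-th elementary symmetric function of the eigenvalues. For $k\le p$ put
\begin{equation}\label{density}
\lambda_k^S(x)=\frac1{s_{n-k-1}}\int_{|\xi|=1}\alpha_X\tr_{p-k}(II_{x,\xi})\,d\xi=\int_{N_xS}\alpha_X\tr_{p-k}(II_{x,\xi})\,e^{-\pi|\xi|^2}d\xi,
\end{equation}
and put $\lambda_k^S=0$ for $k>p$. On open strata, $\lambda_n^S=1$ and the other $\lambda_k^S$ vanish. Then $\Lambda_k(X,U)=\sum_S\int_{S\cap U}\lambda_k^S\,dx$. We need three known facts.

\smallskip
(F1) The measures $\Lambda_k$ are local, invariant under isometries and independent of the stratification. If $X$ is compact, then $\Lambda_0(X,X)=\chi(X)$. See \cite{Fu94,BK}.

\smallskip
(F2) Call $(x,\xi)\in\nu S$ degenerate if it lies in the closure of $\nu S'$ for another stratum $S'$. Such pairs form a definable set of dimension less than $n-1$. Suppose that the strata $S$ of $X$ and $T$ of $Y$ meet transversally at $x$, and that $(x,\xi)\in\nu S$ and $(x,\eta)\in\nu T$ are nondegenerate. Then
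$$\alpha_{X\cap Y}(x,t_1\xi+t_2\eta)=\alpha_X(x,\xi)\,\alpha_Y(x,\eta)\qquad(t_1,t_2>0).$$
Indeed, the diagonal embeds a normal slice of $S\cap T$ as a normal slice of $S\times T$, and normal indices are independent of the slice and multiplicative for products \cite{GM,Schu}.

\smallskip
(F3) Every germ satisfies $\sum_{j=0}^n\LL_j(X)=1$ (\cite[Corollary 5.2]{D1}).

\section{Some preliminary estimates}

\subsection{Integrals in definable families}
We write $J\psi$ for the Jacobian of a map $\psi$. The next lemma is in the spirit of \cite{YC}.

\begin{lemma}\label{LemInt}
Let $\psi_a:M_a\to[-1,1]^N$ be a definable family of $C^1$ maps on $d$-dimensional manifolds. Let $g_a:M_a\to\R$ be a uniformly bounded definable family of functions, and let $I(a)=\int_{M_a}g_a\,J\psi_a$. Then $I$ is bounded, and its iterated one-sided limits with respect to real parameters exist. If $a=r\in\,]0,1[$, then $|I(r)-I(0^+)|$ is bounded by a modulus.
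\end{lemma}

\begin{proof}
We have $(J\psi)^2=\sum_\pi J(\pi\psi)^2$, where $\pi$ runs through the coordinate projections onto $\R^d$. By the area formula, $I(a)=\int_{[-1,1]^d}h(a,x)\,dx$, where $h(a,x)$ is the sum of $g_aJ(\pi\psi_a)/J\psi_a$ over all $\pi$ and all regular points of $\pi\psi_a$ above $x$. The function $h$ is definable, and it is bounded by uniform finiteness. The first assertions follow from monotonicity and dominated convergence.

For the last one, let $A\subset[-1,1]^d$ belong to a definable family and contain no translate of $[0,\beta]^d$. Then $\vol A\le C\beta$. Indeed, replace $A$ by $\{x: x+[0,\beta]e_l\subset A\}$ successively for the $d$ coordinate vectors $e_l$. Each step removes volume at most $C\beta$, since lines meet these sets in boundedly many intervals, and the last set is empty.

Now let $A_{r,\beta}=\{x:\sup_{r'\le r}|h(r',x)-h(0^+,x)|>\beta\}$. Let $\omega(r)$ be the infimum of the $\beta>0$ for which $A_{r,\beta}$ contains no translate of $[0,\beta]^d$. For fixed $\beta$, $\vol A_{r,\beta}\to0$ as $r\to0$. So $\omega$ is a modulus, and $|I(r)-I(0^+)|\le C\omega(r)$.
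\end{proof}

\subsection{Flags}
For $i<n$, let $\F_i$ be the space of \emph{flags} $z=(u,\xi,E)$, where $u,\xi\in\Sp^{n-1}$, $E\in G_n^i$ and $\xi\perp E$. For $i=n$ we omit $\xi$. The \emph{defect} of $z$ is $D(z)=\dist(u,E)$. We call $z$ \emph{conic} if $D(z)=0$.

Let $S$ be a stratum of $Z$ of dimension $p<n$. At $(x,\xi)\in\nu S$, choose definably an orthonormal eigenbasis $e_1,\dots,e_p$ of $II_{x,\xi}$, with eigenvalues $\kappa_1,\dots,\kappa_p$. For $I\subset\{1,\dots,p\}$ put
$$E_I={\rm span}(e_l:l\in I),\qquad\kappa_I=\prod_{l\notin I}\kappa_l.$$
For a Borel set $U$ and $i<n$, define a signed measure $\mu_i^{Z,U}$ on $]0,\infty[\,\times\F_i$ by
\begin{equation}\label{flag}
\int f\,d\mu_i^{Z,U}=\frac1{s_{n-i-1}}\sum_S\int_{S\cap U\setminus\{0\}}\int_{|\xi|=1}\alpha_Z\sum_{|I|=i}\kappa_I\,f(|x|,\hat x,\xi,E_I)\,d\xi\,dx.
\end{equation}
Let $\mu_n^{Z,U}$ be the Lebesgue measure on the part of $U$ in the open strata, in polar coordinates. For bounded $U$, the mass of $\mu_i^{Z,U}$ is $\Lambda_i(Z,U\setminus\{0\})$.

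\begin{lemma}\label{LemZ}
If $Z$ runs through a definable family of closed sets, then
$$|\mu_i^{Z,U}|(\{r\le\epsilon\})\le C\epsilon^i,\qquad\int r^{-i}D(z)\,d|\mu_i^{Z,U}|(r,z)\le C.$$
If moreover $U$ runs through a definable family, then $\epsilon^{-i}\Lambda_i(Z,U\cap\B_\epsilon)$ is a finite sum of integrals as in Lemma \ref{LemInt}.
\end{lemma}

\begin{proof}
The case $i=n$ is clear. On $\nu S$ consider the maps
$$\psi_\epsilon(x,\xi)=(x/\epsilon,\xi),\qquad\phi(x,\xi)=(\hat x,\xi).$$
Take the vectors $(e_l,-\kappa_le_l)$, together with the vectors $(0,\zeta)$ for $\zeta$ in an orthonormal basis of $N_xS\cap\xi^\perp$. They form a tangent basis of volume $1$ for $d\xi\,dx$. Apart from an identity block, the Gram matrices of its images are
$${\rm diag}(\kappa_l^2)+\epsilon^{-2}{\rm Id}\quad\text{and}\quad{\rm diag}(\kappa_l^2)+|x|^{-2}({\rm Id}-c\,c^T),\qquad c_l=\langle e_l,\hat x\rangle.$$
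Expanding the determinants in principal minors gives
\begin{equation}\label{jac}
(J\psi_\epsilon)^2=\sum_I\epsilon^{-2|I|}\kappa_I^2,\qquad(J\phi)^2=\sum_I|x|^{-2|I|}\kappa_I^2\dist(\hat x,E_I)^2.
\end{equation}
Now apply Lemma \ref{LemInt} to $\psi_\epsilon$ over $\B_\epsilon$ and to $\phi$ over $\R^n\setminus\{0\}$.
\end{proof}

\subsection{Slices of a germ}
Fix a germ $Y$, stratified with $\{0\}$ as a stratum, and a definable set $V\subset Y$. For small $r$, each stratum $T$ is transverse to $\Sp_r$. Let $d_ry$ be the volume element of $T\cap\Sp_r$ divided by the length of the projection of $\hat y$ on $T_yT$, so that $dy=d_ry\,dr$.

Define a signed measure $\Theta_j^r$ on $\F_j$ by replacing $dy$ with $d_ry$ in the definition of $\mu_j^{Y,V}$ and dividing by $s_{j-1}r^{j-1}$, where $s_{-1}=1$. Thus
\begin{equation}\label{slice}
d\mu_j^{Y,V}=s_{j-1}r^{j-1}\,d\Theta_j^r\,dr.
\end{equation}

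\begin{lemma}\label{LemY}
There are moduli $\theta$ and $\Omega$, with $\int_0^\epsilon\theta(r)\frac{dr}r\le\Omega(\epsilon)$, such that for all small $r$:
\begin{itemize}
\item[(a)] $|\langle\hat y,\eta\rangle|\le\theta(r)$ whenever $(y,\eta)\in\nu T$ and $|y|=r$;
\item[(b)] $|\Theta_j^r|(\F_j)\le C$ and $\int D\,d|\Theta_j^r|\le C\theta(r)$.
\end{itemize}
Moreover, if $f$ is bounded and definable on $\F_j$, then $\int f\,d\Theta_j^r$ converges as $r\to0$, with an error bounded by a modulus.
\end{lemma}

\begin{proof}
For $j=n$, apply Lemma \ref{LemInt} on the unit sphere. For $j<n$, let $\Sigma_r$ be the part of $\bigsqcup_T\nu T$ where $|y|=r$. We may assume it is not empty. At $P\in\Sigma_r$, let $m(P)$ be the minimum of $|d\phi(\zeta)|$ over the vectors $\zeta$ tangent to $\nu T$ with $d|y|(\zeta)=1$. Put
$$\theta(r)=\min\big(1,\ r\sup\nolimits_{\Sigma_r}m\big).$$
Choose a definable curve $P(r)\in\Sigma_r$ with $r\,m(P(r))\ge\theta(r)/2$. For small $r$ it is $C^1$ and stays in one $\nu T$, so $\theta(r)/r\le2|(\phi\circ P)'(r)|$. The coordinates of $\phi\circ P$ are bounded, and monotone near $0$. Hence
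$$\int_0^\epsilon\theta(r)\frac{dr}r\le2\big\|\phi\circ P(\epsilon)-\phi\circ P(0^+)\big\|_{\ell^1}=:\Omega(\epsilon).$$
In particular the definable function $\theta$ tends to $0$, and it is a modulus.

For small $r$, each point of $\Sigma_r$ therefore has a tangent vector $\zeta=(\zeta_1,\zeta_2)$ with $d|y|(\zeta)=1$ and $|d\phi(\zeta)|\le\theta(r)/r$. The first component of $d\phi(\zeta)$ is $(\zeta_1-\hat y)/r$, and $\zeta_1\perp\eta$. This gives (a), and also $|d\psi_r(\zeta)|\le2/r$.

The maps $\psi_r$ and $\phi$ agree on $\Sigma_r$. Let $dA$ be the pull-back of the $(n-2)$-dimensional volume by this restriction. Adding $\zeta$ to a tangent basis of $\Sigma_r$, we get
$$J\psi_r\,d\eta\,d_ry\le\frac2r\,dA,\qquad J\phi\,d\eta\,d_ry\le\frac{\theta(r)}r\,dA.$$
By \eqref{jac}, for $|I|=j$,
$$r^{1-j}|\kappa_I|\,d\eta\,d_ry\le2\,dA,\qquad r^{1-j}|\kappa_I|\dist(\hat y,E_I)\,d\eta\,d_ry\le\theta(r)\,dA.$$
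Lemma \ref{LemInt}, applied to $\phi_{|\Sigma_r}$, gives (b) and the last assertion.
\end{proof}

By \eqref{slice} the limits $\LL_j(Y,V)$ exist, and
\begin{equation}\label{limits}
\LL_j(Y,V)=\lim_{r\to0}\Theta_j^r(\F_j)\quad(j\ge1),\qquad\LL_0(Y,V)=\Lambda_0(Y,V\cap\{0\}).
\end{equation}
Let $U\subset\B_\epsilon$. Sum over the shells $2^{-l-1}\epsilon<r\le2^{-l}\epsilon$, using Lemma \ref{LemZ} and $\sum_{l\ge0}\theta(2^{-l}\epsilon)\le C\Omega(2\epsilon)$. For the measure $d\rho=r^{k-i}\,d|\Theta_j^r|(w)\,d|\mu_i^{Z,U}|(r,z)$, the two lemmas give
\begin{equation}\label{sums}
\int D(w)\,d\rho\le C\epsilon^k\Omega(2\epsilon),\qquad\int D(z)\,d\rho\le C\epsilon^k,\qquad\int d\rho\le C\epsilon^k\ \text{ if }k\ge1.
\end{equation}
The last two bounds also hold with $|\Theta_j^r|$ replaced by a Dirac mass.

\section{A kinematic formula for rotations}

Call a compact group $G\subset O(n)$ \emph{isotropic} if it is transitive on orthonormal pairs of vectors, or if $G=SO(2)$. For linear subspaces $A$ and $B$, let $[A,B]$ be the norm of the exterior product of their unit multivectors.

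\subsection{The kernel}
Let $G$ be isotropic and $i+j=n+k$, with $k\ge0$. Let $z=(u,\xi,E)\in\F_i$ and $w=(u',\eta,F)\in\F_j$. If $i=n$ or $j=n$, put $K(z,w)=s_{j-1}/s_{n-1}$. Otherwise put
\begin{gather*}
K(z,w)=\frac{s_{n-i-1}s_{n-j-1}s_{j-1}}{s_{n-1}}\int_{\gamma u'=u}[E^\perp,\gamma F^\perp]^2\,\Phi(|\xi+\gamma\eta|)\,d\gamma,\\
\Phi(\tau)=\int_0^\infty\!\!\int_0^\infty t_1^{n-i-1}t_2^{n-j-1}e^{-\pi((t_1-t_2)^2+t_1t_2\tau^2)}\,dt_1dt_2.
\end{gather*}
The first integral is taken for the invariant probability measure on $\{\gamma\in G:\gamma u'=u\}$. Its integrand is understood to be $0$ where the bracket vanishes.

For $j\ge1$ we attach to $w$ a conic flag $w^0$. If $w$ is conic, then $w^0=w$. Otherwise choose semialgebraically a unit vector $u''\in F$ closest to $u'$. Let $R$ be the rotation in the plane of $u''$ and $u'$ which sends $u''$ to $u'$, and put $w^0=(u',R\eta,RF)$. Note that $\|R-{\rm Id}\|\le2D(w)$.

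\begin{lemma}\label{LemK}
Assume that $|\langle u',\eta\rangle|\le\frac12$ if $j<n$. Then:
\begin{itemize}
\item[(a)] $K(z,w)\le C$, and $K(z,w)\le C(D(z)+D(w))$ if $k=0$;
\item[(b)] $|K(z,w)-K(z,w^0)|\le C\big(D(w)+\sqrt{D(z)D(w)}\big)$ if $j\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $i=n$ or $j=n$, the kernel is constant, and for $k=0$ one of the defects equals $1$. So let $i,j<n$. For $0<\tau\le2$, the quantity $(t_1-t_2)^2+t_1t_2\tau^2$ dominates both $(t_1-t_2)^2$ and $\tau^2(t_1+t_2)^2/4$. Integrating in the variables $t_1\pm t_2$, we get
$$\Phi(\tau)\le C\tau^{k+1-n},\qquad|\Phi'(\tau)|\le C\tau^{k-n}.$$

Write $\tau=|\xi+\gamma\eta|$ and $B=[E^\perp,\gamma F^\perp]$. For $n\ge3$, the vector $\gamma\eta$ is uniformly distributed on an $(n-2)$-sphere of radius at least $\frac12$. Hence
\begin{equation}\label{prob}
{\rm Prob}(\tau\le t)\le Ct^{n-2},
\end{equation}
which is also trivially true for $n=2$.

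Since $\xi\in E^\perp$ and $\gamma\eta\in\gamma F^\perp$, we have $B\le|\xi\wedge\gamma\eta|\le\tau$. If $k=0$, then $B$ is the absolute determinant of $n$ unit vectors whose components along $u$ are at most $\max(D(z),D(w))$. Thus $B\le C\min(\tau,M)$, where $M=D(z)+D(w)$ if $k=0$ and $M=1$ otherwise. Split the integral over the sets $\{t/2<\tau\le t\}$, for $t=2,1,\frac12,\dots$. This gives
$$K(z,w)\le C\sum_t\min(t,M)^2t^{k-1}\le CM,$$
which proves (a).

For (b), we may assume that $D=D(w)>0$. Let $\tau^0$ and $B^0$ be the quantities attached to $w^0$. They obey the same bounds, and $|\tau-\tau^0|\le2D$, $|B-B^0|\le CD$. On $\{\tau\le4D\}$ we have $\tau^0\le6D$. By \eqref{prob}, this set contributes at most $C\sum_{t\le12D}t^{k+1}\le CD$ to either kernel. On $\{\tau>4D\}$ we have $\tau/2\le\tau^0\le3\tau/2$, and so
$$\big|B^2\Phi(\tau)-(B^0)^2\Phi(\tau^0)\big|\le CD\min(\tau,M)\,\tau^{k+1-n}.$$
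The integral over this set is at most $CD\sum_{t>D}\min(t,M)t^{k-1}$. For $k\ge1$ this is at most $CD$. For $k=0$ it is at most $C\sqrt{DM}$, because $\min(t,M)\le\sqrt{tM}$.
\end{proof}

\subsection{The exact formula}
We begin with a variant of Poincar\'e's formula (compare \cite{Howard}).

\begin{lemma}\label{LemP}
Let $G\subset O(n)$ be compact and transitive on $\Sp^{n-1}$. Let $S,T\subset\R^n\setminus\{0\}$ be definable submanifolds, with $T$ transverse to all spheres $\Sp_r$. Then $S$ and $\gamma T$ are transverse for almost every $\gamma$. For every Borel function $h(x,\gamma)\ge0$,
$$\int_G\int_{S\cap\gamma T}h\,dx\,d\gamma=\int_S\frac1{s_{n-1}|x|^{n-1}}\int_{T\cap\Sp_{|x|}}\int_{\gamma y=x}h\,Q\,d\gamma\,d_{|x|}y\,dx,$$
where $Q=[N_xS,\gamma N_yT]$.
\end{lemma}

\begin{proof}
The map $(\gamma,y)\mapsto\gamma y$ is a submersion, so the first claim follows from Sard's theorem. The zero set of the submersion $(\gamma,x,y)\mapsto x-\gamma y$ carries the Leray measure, which is the quotient of $d\gamma\,dx\,dy$ by the Lebesgue measure of $\R^n$. We integrate $hQ$ against it in two ways. Fixing $x$ and using polar coordinates gives the right-hand side. On $\{Q>0\}$ we may instead fix $\gamma$. The Leray measure of $(x,y)\mapsto x-\gamma y$ on $S\cap\gamma T$ is $Q^{-1}dx$, which gives the left-hand side.
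\end{proof}

\begin{proposition}\label{PropExact}
Let $G$ be isotropic. There is $\epsilon_0>0$, depending only on $Y$, such that for every closed definable set $Z$ and every Borel set $U\subset\B_{\epsilon_0}\setminus\{0\}$,
$$\int_G\Lambda_k(Z\cap\gamma Y,U\cap\gamma V)\,d\gamma=\sum_{i+j=n+k}\int r^{k-i}\int K(z,w)\,d\Theta_j^r(w)\,d\mu_i^{Z,U}(r,z).$$
\end{proposition}

\begin{proof}
The points of a stratum at which the degenerate unit normals have positive measure form a definable subset of smaller dimension. Choose $\epsilon_0$ so that, for $r\le\epsilon_0$ and each stratum $T$ of $Y$, this subset is negligible in $T\cap\Sp_r$. We also require that Lemma \ref{LemY} holds up to $2\epsilon_0$, with $\theta\le\frac12$.

For almost every $\gamma$, the sets $S\cap\gamma T$ form a Whitney stratification of $Z\cap\gamma Y$ near $U$. Apply Lemma \ref{LemP} to $h=1_{U\cap\gamma V}\lambda_k^{S\cap\gamma T}$. If $S$ is open, then $Q=1$ and $\lambda_k^{S\cap\gamma T}(x)=\lambda_k^T(y)$. This gives the term $(i,j)=(n,k)$. Open strata $T$ give the term $(k,n)$ in the same way.

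Now let $p=\dim S<n$, $q=\dim T<n$ and $Q>0$. To lighten the notation, take $\gamma={\rm Id}$. Write the normal vectors of $S\cap T$ as $\zeta=t_1\xi+t_2\eta$, with unit vectors $\xi\in N_xS$ and $\eta\in N_xT$. Then
$$d\zeta=Q\,t_1^{n-p-1}t_2^{n-q-1}dt_1dt_2\,d\xi\,d\eta,\qquad|\zeta|^2=(t_1-t_2)^2+t_1t_2|\xi+\eta|^2.$$
Let primes refer to $(T,\eta)$, and let a bar denote projection onto $T_xS\cap T_xT$. Then
$$II_{x,\zeta}=t_1\sum_l\kappa_l\,\bar e_l\otimes\bar e_l+t_2\sum_l\kappa'_l\,\bar e'_l\otimes\bar e'_l.$$
The Cauchy-Binet formula gives
$$\tr_{p+q-n-k}(II_{x,\zeta})=\sum_{|I|+|I'|=n+k}t_1^{p-|I|}t_2^{q-|I'|}\kappa_I\kappa'_{I'}\Big|\bigwedge_{l\notin I}\bar e_l\wedge\bigwedge_{l\notin I'}\bar e'_l\Big|^2.$$
The last norm, multiplied by $Q$, equals $[E_I^\perp,(E'_{I'})^\perp]$. So \eqref{density} and (F2) give, almost everywhere,
$$Q\lambda_k^{S\cap T}(x)=\iint\alpha_Z\alpha_Y\sum_{|I|+|I'|=n+k}\kappa_I\kappa'_{I'}\,[E_I^\perp,(E'_{I'})^\perp]^2\,\Phi(|\xi+\eta|)\,d\xi\,d\eta,$$
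where $\Phi$ is taken with $(i,j)=(|I|,|I'|)$. All these brackets vanish where $Q=0$. Inserting this identity in Lemma \ref{LemP} gives the terms with $i,j<n$, since $j-n=k-i$.

The bounds \eqref{sums} were proved with $|\alpha\kappa_I|$ in place of $\alpha\kappa_I$. Together with Lemma \ref{LemK}(a), they show that all the integrals converge absolutely.
\end{proof}

\section{The linearization theorems}

Let $G$ be isotropic. For $1\le j\le n$, there are finitely many conic flags $w_{j\beta}\in\F_j$ and bounded semialgebraic functions $f_{j\beta}$ such that
\begin{equation}\label{finite}
K(z,w)=\sum_\beta f_{j\beta}(w)\,K(z,w_{j\beta})\qquad\text{for all $z$ and all conic }w\in\F_j.
\end{equation}
This is trivial for $j=n$. For $j<n$, note that $K(z,gw)=K(z,w)$ for $g\in G$. The pair $(u',\eta)$ of a conic flag is orthonormal, so a semialgebraic choice of $g$ moves it to a fixed pair (to one of two pairs if $G=SO(2)$). Once this pair is fixed, the integrand of $K$ depends linearly on $n_F\otimes n_F$, where $n_F$ is a unit multivector of $F^\perp$. It remains to choose, among these tensors, a basis of their span.

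By Lemma \ref{LemY}, we may define
$$L_{j\beta}(Y,V)=\lim_{r\to0}\int f_{j\beta}(w^0)\,d\Theta_j^r(w).$$
With $i=n+k-j$, we also put
$$M^k_{j\beta}(Z,U)=\int r^{k-i}K(z,w_{j\beta})\,d\mu_i^{Z,U},$$
and $M^k_{j\beta}=0$ if $j<k$.

\begin{proposition}\label{PropApprox}
There is a modulus $\omega$, depending only on $G$, $Y$ and $V$, with the following property. For $Z$ in any definable family of closed sets, small $\epsilon$ and Borel sets $U\subset\B_\epsilon\setminus\{0\}$,
$$\int_G\Lambda_k(Z\cap\gamma Y,U\cap\gamma V)\,d\gamma=\sum_{j\ge1}\sum_\beta L_{j\beta}(Y,V)\,M^k_{j\beta}(Z,U)+O\big(\epsilon^k\omega(\epsilon)\big).$$
\end{proposition}

\begin{proof}
Start from Proposition \ref{PropExact}. In the term $j=0$ we have $D(w)=1$, so this term is $O(\epsilon^k\Omega(2\epsilon))$ by \eqref{sums}. In the other terms, replace $w$ by $w^0$. By Lemma \ref{LemK}(b), \eqref{sums} and the Cauchy-Schwarz inequality, the error is $O(\epsilon^k\sqrt{\Omega(2\epsilon)})$.

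Next use \eqref{finite}, and replace each $\int f_{j\beta}(w^0)\,d\Theta_j^r$ by its limit. By Lemma \ref{LemY}, the error is at most a modulus times
$$\sum_{j,\beta}\int r^{k-i}K(z,w_{j\beta})\,d|\mu_i^{Z,U}|.$$
This is $O(\epsilon^k)$ by \eqref{sums} and Lemma \ref{LemK}(a), which gives $K(z,w_{j\beta})\le CD(z)$ when $k=0$.
\end{proof}

\begin{theorem}\label{ThmLin}
Let $(Y,0)$ be a closed definable germ and let $V\subset Y$ be definable. There is a modulus $\omega$ such that, for $0\le k\le n$, formula \eqref{lin} holds with error $O(\epsilon^k\omega(\epsilon))$, uniformly for $Z$ in any definable family of closed sets and for Borel sets $U\subset\B_\epsilon\setminus\{0\}$. If $n=2$ and $V=Y$, then $\Gamma$ may be replaced by $SO(2)$.
\end{theorem}

\begin{proof}
The group $O(n)$ is transitive on the conic flags of $\F_j$. So is $SO(n)$ for $n\ge3$, because each conic flag is then fixed by a reflection. For $G=\Gamma$ we may therefore take a single flag $w_j$, with $f_j=1$. Then $L_j(Y,V)=\LL_j(Y,V)$ by \eqref{limits}.

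If $Y=V=H\in G_n^j$, then $\Theta_j^r$ is a probability measure on conic flags, and the other slices vanish. So Proposition \ref{PropExact} shows that
$$M_j^k(Z,U)=\int_{G_n^j}\Lambda_k(Z\cap H,U)\,dH,$$
and Proposition \ref{PropApprox} concludes.

For $SO(2)$, the conic flags of $\F_1$ form two orbits, corresponding to the two sides of a half-branch. Along a half-branch of the stratification, $\alpha_Y(y,\eta)$ is $0$ if the sector on the side of $-\eta$ lies in $Y$, and $1$ otherwise. Each sector is to the left of one half-branch and to the right of one. If $V=Y$, the two orbits thus have equal limit masses, as they do for a line, and the same argument applies.
\end{proof}

We have not tried to optimize this modulus. For the Euler characteristic a sharp one is available. Put
$$\theta_Y(r)=\sup\big\{\dist(\hat y,T_yT):T\text{ a stratum},\ y\in T,\ 0<|y|\le r\big\},$$
with $\sup\emptyset=0$, and $\omega_Y(\epsilon)=\int_0^\epsilon\theta_Y(r)\frac{dr}r$. By Lemma \ref{LemY}(a) we have $\omega_Y\le\Omega$, so $\omega_Y$ tends to $0$.

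\begin{theorem}\label{ThmEuler}
Let $Z$ run through a definable family of compact sets. If $Z\subset\B_\epsilon$ and $\epsilon$ is small, then
$$\int_{SO(n)}\chi(Z\cap\gamma Y)\,d\gamma=\sum_{j=0}^n\LL_j(Y)\int_{G_n^j}\chi(Z\cap H)\,dH+O\big(\omega_Y(\epsilon)\big).$$
\end{theorem}

\begin{proof}
{\bf First step:} reduction to the case $0\notin Z$. If $0\in Z$ and $W$ is a closed definable set containing $0$, the local conic structure gives
\begin{equation}\label{vertex}
\chi(Z\cap W)=1+\lim_{r\to0}\big[\chi(Z\cap\{|x|\ge r\}\cap W)-\chi(Z\cap\Sp_r\cap W)\big].
\end{equation}
Apply this to $W=\gamma Y$ and to $W=H$. The reduction follows from (F3) and dominated convergence.

{\bf Second step:} the case $0\notin Z$. For $0<t\le1$, let $I(t)=\int\chi(tZ\cap\gamma Y)\,d\gamma$. By Theorem \ref{ThmLin} and (F1), $I(0^+)$ is the main term of the statement.

Let $A$ be the set of those $\gamma$ for which two strata $tS$ and $\gamma T$ meet non-transversally for some $t\in\,]0,1]$. If $\gamma\notin A$, then $\chi(tZ\cap\gamma Y)$ does not depend on $t$, by Thom's first isotopy lemma. Hence $|I(1)-I(0^+)|\le C\vol A$.

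For $\gamma\in A$, choose definably a number $t$, points $x\in S$ and $y\in T$, and a unit vector $\xi$ such that
$$tx=\gamma y,\qquad\xi\perp T_xS+\gamma T_yT.$$
After removing a null set, we may assume that $A$ is open, that these functions are $C^1$, and that $S$ and $T$ are locally constant. Differentiate $tx=\gamma y$ along $s\mapsto e^{sL}\gamma$, where $L=\xi\hat x^T-\hat x\xi^T$, and take the scalar product with $\xi$. We get
$$\dot t\,\langle\xi,\hat x\rangle=t\,\langle\xi,L\hat x\rangle=t\big(1-\langle\xi,\hat x\rangle^2\big).$$
Since $|\langle\xi,\hat x\rangle|\le\theta_Y(t\epsilon)\le\frac12$, the gradient of $t$ does not vanish, and $|\nabla t|^{-1}\le C\theta_Y(t\epsilon)/t$. The level sets of $t$ belong to a definable family, so their volumes are bounded by Lemma \ref{LemInt}. The coarea formula gives
$$\vol A\le C\int_0^1\theta_Y(t\epsilon)\frac{dt}t=C\omega_Y(\epsilon).\qedhere$$
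\end{proof}

\begin{remark}
This error term is attained at every possible rate. Let $\omega$ be a positive modulus, and let $Y=\{0\}\cup\{y:\hat y_n\le\omega(|y|)\}$. Then $\theta_Y(r)\sim r\omega'(r)$, so $\omega_Y\sim\omega$. Let $Z$ be a point of norm $\epsilon$. The main term is $\frac12$, while the left-hand side is $\frac12+(s_{n-2}/s_{n-1}+o(1))\,\omega(\epsilon)$.
\end{remark}

\section{The local kinematic formulas}

Let $(X_1,0),\dots,(X_m,0)$ be closed definable germs, and let $V_l\subset X_l$ be definable. For $\gamma=(\gamma_l)$, $a=(a_l)\in(\R^n)^m$ and linear subspaces $H=(H_l)$, put
$$X_{\gamma,a}=\bigcap_l(\gamma_lX_l+a_l),\qquad V_{\gamma,a}=\bigcap_l(\gamma_lV_l+a_l),\qquad H_a=\bigcap_l(H_l+a_l).$$
For $\mathbf j=(j_1,\dots,j_m)\in\{0,\dots,n\}^m$, put $|\mathbf j|=\sum_lj_l$ and $G^{\mathbf j}=\prod_lG_n^{j_l}$.

\begin{proposition}\label{PropMulti}
There is a modulus $\omega$ such that, uniformly for $a_l\in\B_\epsilon$ and for Borel sets $U\subset\B_\epsilon\setminus\{a_1,\dots,a_m\}$,
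\begin{multline*}
\int_{\Gamma^m}\Lambda_k(X_{\gamma,a},V_{\gamma,a}\cap U)\,d\gamma\\
=\sum_{j_1,\dots,j_m\ge1}\ \prod_l\LL_{j_l}(X_l,V_l)\int_{G^{\mathbf j}}\Lambda_k(H_a,U)\,dH+O\big(\epsilon^k\omega(\epsilon)\big).
\end{multline*}
For all small $\epsilon$ and $a$,
\begin{multline*}
\int_{SO(n)^m}\chi(X_{\gamma,a}\cap\B_\epsilon)\,d\gamma\\
=\sum_{\mathbf j}\prod_l\LL_{j_l}(X_l)\int_{G^{\mathbf j}}\chi(H_a\cap\B_\epsilon)\,dH+O\Big(\sum_l\omega_{X_l}(\epsilon+|a_l|)\Big).
\end{multline*}
\end{proposition}

\begin{proof}
Replace the germs by linear subspaces one at a time. At step $l$, translate by $-a_l$ and apply Theorem \ref{ThmLin} to $(X_l,V_l)$. As $Z$, take the intersection of the other $m-1$ sets, which runs through a definable family. As the Borel set, take the intersection of $U$ with the sets $\gamma_{l'}V_{l'}+a_{l'}$ for $l'>l$. The second formula follows in the same way from Theorem \ref{ThmEuler}, intersecting $Z$ also with the ball.
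\end{proof}

\begin{theorem}\label{ThmMain}
Let $v=(v_1,\dots,v_m)$ be any $m$-tuple of distinct points of $\R^n$. For $0\le k\le n$,
$$\int_{\Gamma^m}\limm\frac{\Lambda_k(X_{\gamma,\delta v},V_{\gamma,\delta v}\cap\B_\epsilon)}{b_k\epsilon^k}\,d\gamma=\sum_{|\mathbf j|=(m-1)n+k}\ \prod_{l=1}^m\LL_{j_l}(X_l,V_l).$$
If $n=2$ and $V_l=X_l$ for all $l$, then $\Gamma$ may be replaced by $SO(2)$. Moreover,
$$\int_{SO(n)^m}\limm\chi(X_{\gamma,\delta v}\cap\B_\epsilon)\,d\gamma=\sum_{|\mathbf j|\ge(m-1)n}\ \prod_{l=1}^m\LL_{j_l}(X_l).$$
\end{theorem}

\begin{proof}
By Lemmas \ref{LemInt} and \ref{LemZ}, the quantities under the limits are bounded and the iterated limits exist. So the limits commute with the integrals, and we can use Proposition \ref{PropMulti} with $a=\delta v$.

We first describe $H_{\delta v}=\delta H_v$. Let $d=|\mathbf j|-(m-1)n$. If $d\ge0$, the $H_l$ are almost surely in general position, and $H_v$ is an affine space of dimension $d$. Since the $v_l$ are distinct, the event $v_l\in H_v$ has probability zero unless $j_{l'}=n$ for all $l'\ne l$, in which case $d=j_l$.

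If $d<0$, then $H_v$ is almost surely empty. Indeed, for fixed $H$, the map $(x,\gamma)\mapsto(\gamma_l^{-1}(x-v_l))_l$ is transverse to $\prod_lH_l$ wherever $x\notin\{v_1,\dots,v_m\}$. By Sard's theorem, almost surely $H_v\subset\{v_1,\dots,v_m\}$, and we have just excluded these points. Hence $\chi(\delta H_v\cap\B_\epsilon)$ tends almost surely to $1$ if $d\ge0$ and to $0$ otherwise. This proves the second formula.

For the first one, take $U=\B_\epsilon\setminus\{\delta v_1,\dots,\delta v_m\}$, and suppose that all $j_l\ge1$. If $d=0$, the point $H_v$ is almost surely not one of the $v_l$. So $\Lambda_k(\delta H_v,U)/(b_k\epsilon^k)$ tends almost surely to $1$ if $d=k$, and to $0$ otherwise. This produces the terms in which no $j_l$ vanishes. For $k\ge1$ there are no other terms, and $\Lambda_k$ has no atoms, so the proof is complete.

For $k=0$ we must add the atom at each $\delta v_l$. For $l'\ne l$, the point $\gamma_{l'}^{-1}(\delta v_l-\delta v_{l'})$ is uniformly distributed on a small sphere. Almost surely it avoids the strata of $X_{l'}$ that are not open. By \eqref{limits}, the probability that it lies in $V_{l'}$ tends to $\LL_n(X_{l'},V_{l'})$. These events are independent. If one of them fails, then $\delta v_l\notin V_{\gamma,\delta v}$. If they all occur, then $X_{\gamma,\delta v}$ coincides with $\gamma_lX_l+\delta v_l$ near $\delta v_l$. The mean contribution of this point therefore tends to
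$$\LL_0(X_l,V_l)\prod_{l'\ne l}\LL_n(X_{l'},V_{l'}).$$
These are exactly the missing terms.
\end{proof}

Take $m=2$, $v_1=0$ and $|v_2|=1$, and apply $\gamma_1^{-1}$ to the whole configuration. The variables $\gamma_1^{-1}\gamma_2$ and $\gamma_1^{-1}v_2$ are independent and uniformly distributed. We obtain \eqref{main}, together with new proofs of \eqref{Du1} and \eqref{Du2}.

\begin{remark}\label{RemCounter}
(1) In \eqref{main}, it is not enough that $U$ and $V$ be Borel sets for which the limits exist. Take $X=Y=\R^n$, $k=n$ and $U=V=\{x\ne0:\sin(1/|x|)\ge0\}$. The two sides are $\frac12$ and $\frac14$.

(2) Formula \eqref{main} fails for $SO(2)$. Let $X=Y$ be a half-plane, and let $U=V$ be an open ray from $0$ in its boundary. The right-hand side for $k=0$ is $\frac1{16}$. For a rotation of angle $\pm t$, the rays meet with probability $\frac{\pi-t}{2\pi}$, and their common point has mass $\frac t{2\pi}$. So the left-hand side is $\frac1\pi\int_0^\pi\frac{t(\pi-t)}{4\pi^2}\,dt=\frac1{24}$.
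\end{remark}

The next formula holds for each translation separately. It also allows $X$ to deform arbitrarily, for instance through Milnor fibres.

\begin{corollary}\label{CorArc}
Let $(X_\delta)_{\delta>0}$ be a definable family of closed sets, and let $c(\delta)$ be a definable arc tending to $0$. For every closed definable germ $(Y,0)$,
\begin{multline*}
\int_{SO(n)}\limm\chi\big(X_\delta\cap(\gamma Y+c(\delta))\cap\B_\epsilon\big)\,d\gamma\\
=\sum_{j=0}^n\LL_j(Y)\int_{G_n^j}\limm\chi\big(X_\delta\cap(H+c(\delta))\cap\B_\epsilon\big)\,dH.
\end{multline*}
\end{corollary}

\begin{proof}
Apply Theorem \ref{ThmEuler} to $Z=(X_\delta\cap\B_\epsilon)-c(\delta)$, and use dominated convergence.
\end{proof}

For $i+j\ge n$, let $\beta_1$ and $\beta_2$ be independent Beta variables with parameters $(\frac{n-j}2,\frac j2)$ and $(\frac{i+j-n+1}2,\frac{n-i}2)$. By convention, such a variable equals $0$ if its first parameter vanishes and $1$ if its second does. Put $P_{ij}(t)={\rm Prob}(\beta_1\le t^2\beta_2)$.

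\begin{corollary}\label{CorRange}
For all small $\epsilon,\delta>0$, whatever their ratio,
\begin{multline*}
\int_{SO(n)\times\Sp^{n-1}}\chi\big(X\cap(\gamma Y+\delta v)\cap\B_\epsilon\big)\,d\gamma dv\\
=\sum_{i+j\ge n}P_{ij}(\epsilon/\delta)\,\LL_i(X)\LL_j(Y)+O\big(\omega_X(\epsilon)+\omega_Y(\epsilon+\delta)\big).
\end{multline*}
\end{corollary}

\begin{proof}
By Proposition \ref{PropMulti}, we only need the law of $\dist(0,H\cap(H'+v))$ for random $H\in G_n^i$ and $H'\in G_n^j$, with $i+j\ge n$. This distance is $0$ if $j=n$. Otherwise, let $v'$ be the projection of $v$ on $H'^\perp$, and let $L=H'\oplus\R v'$. Given $H'$ and $v$, the space $H\cap L$ is uniformly distributed among the subspaces of $L$ of dimension $i+j-n+1$. The distance equals $|v'|$ divided by the length of the projection of $v'/|v'|$ on $H\cap L$. Its square therefore has the law of $\beta_1/\beta_2$.
\end{proof}

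\section{Kinematic formulas for other groups}

For a compact group $G\subset O(n)$ with identity component $G^0$, put
$$\sigma_G(X,Y)=\int_{G\times\Sp^{n-1}}\limm\chi\big(X\cap(\gamma Y+\delta v)\cap\B_\epsilon\big)\,d\gamma dv.$$
We say that $G$ has a \emph{finite kinematic formula} if $\sigma_G(X,Y)=\sum_{l=1}^N\varphi_l(X)\varphi'_l(Y)$ for some real functions $\varphi_l,\varphi'_l$ of closed definable germs. No additivity or continuity is required of these functions.

\begin{theorem}\label{ThmGroups}
Let $G\subset O(n)$ be compact.
\begin{itemize}
\item[(1)] $G$ has a finite kinematic formula if and only if $G^0$ is conjugate to $SO(n)$, to ${\rm G}_2\subset SO(7)$ or to ${\rm Spin}(7)\subset SO(8)$.
\item[(2)] $\sigma_G=\sigma_{SO(n)}$ if and only if $G\supset SO(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
By the classification of isotropic spaces, due to Wang and Tits, the groups listed in (1) are exactly the isotropic ones. See \cite{SW}, where the kinematic formulas of the two exceptional spheres are computed.

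{\bf First step:} isotropic groups have a finite formula. Let $Y_l$ be finitely many germs. Suppose that real numbers $c_l$ satisfy $\sum c_l=0$ and $\sum c_lL_{j\beta}(Y_l,Y_l)=0$ for all $j,\beta$. By Proposition \ref{PropApprox}, (F1) and \eqref{vertex},
$$\sum_lc_l\int_G\chi(Z\cap\gamma Y_l)\,d\gamma\longrightarrow0\qquad(\epsilon\to0),$$
uniformly for compact sets $Z\subset\B_{2\epsilon}$ in a definable family. With $Z=(X\cap\B_\epsilon)-\delta v$, this gives $\sum c_l\sigma_G(X,Y_l)=0$. So every $\sigma_G(X,\cdot)$ is a linear combination of $1$ and the finitely many functions $Y\mapsto L_{j\beta}(Y,Y)$.

{\bf Second step:} a finite formula forces transitivity on the sphere. Let $A$ and $B$ be closed convex semialgebraic cones, with polar cones $A^\circ$ and $B^\circ$. For $X=A^\circ$ and $Y=-B^\circ$, the integrand of $\sigma_G$ is $1$ if $v\in A^\circ+\gamma B^\circ$, and $0$ otherwise. The closure of this cone is $(A\cap\gamma B)^\circ$. So if $A\cap\gamma B$ is almost surely $\{0\}$ or a ray, then
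\begin{equation}\label{dual}
2-2\sigma_G(A^\circ,-B^\circ)=\int_G\#(A\cap\gamma B\cap\Sp^{n-1})\,d\gamma.
\end{equation}
Suppose that $G$ has a finite formula with $N$ terms. Then every matrix of values of \eqref{dual}, with rows indexed by cones $A$ and columns by cones $B$, has rank at most $N+1$.

If $G$ is not transitive, it has infinitely many orbits, since orbits are closed and the sphere is connected. Take points $x_1,\dots,x_{N+2}$ in distinct orbits. Let $A_l$ be the ray through $x_l$, and let $B_l$ be a circular cone around $x_l$ which misses the other chosen orbits. The resulting matrix is diagonal with positive diagonal entries, a contradiction. This completes the proof of (1) for $n=2$.

{\bf Third step:} for $n\ge3$, a finite formula forces isotropy. Let $G_e$ be the stabilizer of a unit vector $e$. Let $E,F\subset e^\perp$ have dimension $p$, where $1\le p\le n-2$. We identify them with unit $p$-vectors. Let $C_t$ be the solid circular cone of half-angle $t$ around $e$, and take
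$$A=C_t\cap(\R e\oplus E),\qquad B=C_t\cap F^\perp.$$
By generic transversality, the pointed convex cone $A\cap\gamma B$ is almost surely $\{0\}$ or a ray meeting both relative interiors. Apply Lemma \ref{LemP} to the relative interiors of $A\cap\Sp^{n-1}$ and $B$. As $t\to0$, it shows that \eqref{dual} equals $c(t)\,(k_G(E,F)+o(1))$. Here $c(t)>0$ does not depend on $E$, $F$ or $G$, and
$$k_G(E,F)=\int_{G_e}|\langle E,gF\rangle|\,dg.$$
Passing to the limit in the minors, we see that $k_G$ has rank at most $N+1$.

Let $p=1$. Then $k_G(\cdot,F)$ is the cosine transform of the invariant even probability measure on $\pm G_eF\subset\Sp^{n-2}$. This transform is injective on even signed measures \cite[Section 3.5]{SchBook}, and measures carried by disjoint sets are linearly independent. So $G_e$ has finitely many orbits on the connected sphere $\Sp^{n-2}$, and hence only one. This proves (1).

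{\bf Fourth step:} proof of (2). We have $\sigma_{O(n)}=\sigma_{SO(n)}$ by \eqref{Du1}, because the $\LL_j$ are invariant under reflections. Conversely, suppose that $\sigma_G=\sigma_{SO(n)}$ and $G^0\ne SO(n)$. By (1), $G^0$ is ${\rm G}_2$ or ${\rm Spin}(7)$. By the third step, $k_G=k_{SO(n)}$, which is the classical mean projection constant
$$\binom{n-1}p^{-1}\frac{b_p\,b_{n-1-p}}{b_{n-1}}.$$
It equals $\frac15$ for $(n,p)=(7,2)$ and $\frac18$ for $(n,p)=(8,3)$.

In these two cases, the identity component of $G_e$ is $SU(3)$ and ${\rm G}_2$ respectively. Its invariant $p$-vectors form a line, spanned by the K\"ahler form $\varphi$ with $|\varphi|^2=3$, or by the associative form $\varphi$ with $|\varphi|^2=7$. The whole group $G_e$ preserves $\varphi$ up to sign. Let $E$ be a complex line or an associative plane, so that $\langle E,\varphi\rangle=1$. On each component of $G_e$, the mean of $gE$ is $\pm\varphi/|\varphi|^2$. Hence $k_G(E,E)$ is at least $\frac13$ in the first case and at least $\frac17$ in the second, a contradiction.
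\end{proof}

\end{document}
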